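\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb, geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[A short proof of the Wigner-type limit for Jacobi processes]{A short proof of the Wigner-type limit theorem for Jacobi processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auer, Voit, and Woerner showed that the rescaled empirical distributions of frozen Jacobi processes with $N$ particles converge for $N\to\infty$ to the free convolution of a dilated initial law with a semicircle law. We give a short proof of this theorem. We differentiate the moment-cumulant formula of the asserted limit and find that its moments solve the limit of the moment equations of the particles. Gronwall's inequality then gives the convergence. No Cauchy transforms or partial differential equations occur. The same argument yields the Marchenko-Pastur-type limit theorem and the almost sure versions of both results.
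\end{abstract}

\maketitle

\section{Introduction}

Semicircle and Marchenko-Pastur laws describe the zeros of Jacobi polynomials and the $\beta$-Jacobi ensembles when the parameters grow faster than the dimension; see \cite{DS, DN}. In dynamical versions of such results, the initial distribution enters the limit through the free additive convolution $\boxplus$. For Dyson Brownian motions and Bessel processes we refer to \cite{RS}, Section 4.3 of \cite{AGZ}, and \cite{VW}. The Jacobi case is due to Auer, Voit, and Woerner \cite{AVW}, and the purpose of this note is to simplify its proof.

Let $N\in\mathbb N$, $p,q>N-1$, and $\kappa>0$. The time-normalized Jacobi process lives on the alcove
$$A_N:=\{x\in\mathbb R^N:\ -1\le x_1\le\ldots\le x_N\le1\}$$
and satisfies
\begin{equation}\label{SDE}
dX_{t,i}=\sqrt{\frac2\kappa(1-X_{t,i}^2)}\,dB_{t,i}
+\Bigl((p-q)-(p+q)X_{t,i}+2\sum_{j:\,j\ne i}\frac{1-X_{t,i}X_{t,j}}{X_{t,i}-X_{t,j}}\Bigr)dt
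\end{equation}
for $i=1,\ldots,N$ with an $N$-dimensional Brownian motion $B$; see \cite{De, AVW}. The frozen case $\kappa=\infty$ is the ODE
\begin{equation}\label{ODE}
\dot x_i=(p-q)-(p+q)x_i+2\sum_{j:\,j\ne i}\frac{1-x_ix_j}{x_i-x_j}\qquad(i=1,\ldots,N).
\end{equation}
Its solutions are understood in the sense of the following result, which is Theorem 1.1 of \cite{AVW}. We include a proof in the appendix in order to be self-contained.

\begin{theorem}\label{thm-ode}
For every $x_0\in A_N$ there is exactly one continuous map $x:[0,\infty[\to A_N$ with $x(0)=x_0$ which, for $t>0$, stays in the interior of $A_N$ and solves \eqref{ODE}. For $t\to\infty$ it tends to the vector of ordered zeros of the Jacobi polynomial $P_N^{(q-N,p-N)}$, and this vector is the only stationary solution.
\end{theorem}

We now let $p=p_N$ and $q=q_N$ depend on $N$. Given solutions $x^N$ of \eqref{ODE} and numbers $a_N>0$, $b_N\in\mathbb R$, we put
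\begin{equation}\label{empirical}
y_i^N(t):=a_N\Bigl(x_i^N\Bigl(\frac{t}{p_N+q_N}\Bigr)-b_N\Bigr),\qquad
\mu_{N,t}:=\frac1N\sum_{i=1}^N\delta_{y_i^N(t)}.
\end{equation}
We write $m_l(\mu)$ for the $l$-th moment of a probability measure $\mu$, and $s\mu$ for its image under $x\mapsto sx$. The semicircle law on $[-\tau,\tau]$ is denoted by $\mu_{sc,\tau}$, with $\mu_{sc,0}:=\delta_0$. The main theorem of \cite{AVW} (Theorems 1.2 and 3.1 there) is as follows.

\begin{theorem}\label{thm-wigner}
Assume that $p_N/N\to\infty$, $q_N/N\to\infty$, and $p_N/q_N\to C\in[0,\infty]$, and let
$$a_N:=\frac{q_N}{\sqrt{Np_N}},\qquad b_N:=\frac{p_N-q_N}{p_N+q_N}.$$
Let $\mu$ be a probability measure on $\mathbb R$ with finite moments of all orders, and let the starting points $x^N(0)\in A_N$ satisfy $m_l(\mu_{N,0})\to m_l(\mu)$ for all $l\in\mathbb N$. Put
\begin{equation}\label{limit-wigner}
\mu_t:=(e^{-t}\mu)\boxplus\bigl(\sqrt{1-e^{-2t}}\,\mu_{sc,4(1+C)^{-3/2}}\bigr)\qquad(t\ge0).
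\end{equation}
\begin{enumerate}
\item[\rm(1)] For all $l\in\mathbb N$, $m_l(\mu_{N,t})\to m_l(\mu_t)$ locally uniformly in $t\ge0$.
\item[\rm(2)] If $|m_l(\mu)|\le(\gamma l)^l$ for some $\gamma>0$ and all $l\in\mathbb N$, then $\mu_{N,t}\to\mu_t$ weakly for all $t\ge0$.
\end{enumerate}
\end{theorem}

Here $p_N,q_N>N-1$ holds for large $N$, and we ignore the remaining indices. In \cite{AVW} the growth condition in (2) is assumed for (1) as well.

The proof in \cite{AVW} follows the scheme of \cite{VW}. It derives ODEs for the empirical moments and constructs a limit measure from them. In order to identify this measure, it turns the ODEs into a second order PDE for the Cauchy transforms, interchanges the limit $N\to\infty$ with the derivatives by an argument from \cite{VW}, passes to a PDE for the R-transforms, and solves the latter. For further developments see \cite{Au, AV}. Another approach is available for the frozen Dyson Brownian motion, which is an exact finite free convolution with Hermite polynomials. There the limit follows from a convergence theorem for finite free convolutions; see Remark 3.10 of \cite{NTW}. Finite free probability is applied to Jacobi processes in \cite{DGH}.

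We keep the moment ODEs of \cite{AVW} and replace the whole identification by a verification. The free cumulants of \eqref{limit-wigner} are explicit, and one counting argument (Lemma \ref{lem-cumulants}) shows that the corresponding moments solve the limiting ODEs. This proves (1). From free probability we only use the definition of free cumulants, their additivity, and their values for the semicircle law.

Lemma \ref{lem-cumulants} itself is not new. The differentiated moment-cumulant formula is the definition of the infinitesimal free cumulants of F\'evrier and Nica \cite{FN}. In terms of generating functions, the lemma is the relation $G_t=-R_t(G)G_z$ between Cauchy and R-transforms, which goes back to Voiculescu \cite{Vo}, appears as Theorem 2 of \cite{Mi}, and is also used in \cite{AVW}. The simplification comes from reading it as a polynomial identity and applying it to the known candidate, so that no analytic question about an unknown limit arises.

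Section 2 contains the moment equations, and Section 3 the proof of Theorem \ref{thm-wigner}. The remaining parts are not needed for this proof. They treat the Marchenko-Pastur-type limit (end of Section 3), the almost sure versions for $\kappa<\infty$ (Section 4), and Theorem \ref{thm-ode} (Section 5). We do not discuss the other scalings or the noncompact processes in \cite{AVW}.

\section{The moment equations in the deterministic case}

In this section $a=a_N$ and $b=b_N$ are arbitrary, and we often drop the index $N$. Substituting $x_i=b+y_i/a$ in \eqref{ODE} and changing the time as in \eqref{empirical}, we get
\begin{equation}\label{ODE-y}
\dot y_i=c_N-y_i+\frac2N\sum_{j:\,j\ne i}\frac{K_N(y_i,y_j)}{y_i-y_j},\qquad
K_N(x,y):=v_N+w_N(x+y)-\varepsilon_Nxy,
\end{equation}
with the parameter vector
\begin{equation}\label{theta}
\theta_N=(c_N,v_N,w_N,\varepsilon_N):=\Bigl(a\Bigl(\frac{p-q}{p+q}-b\Bigr),\ \frac{Na^2(1-b^2)}{p+q},\ -\frac{Nab}{p+q},\ \frac{N}{p+q}\Bigr).
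\end{equation}
Let $S_{N,l}(t):=m_l(\mu_{N,t})=\frac1N\sum_iy_i(t)^l$. As $K_N$ is symmetric, combining the terms $(i,j)$ and $(j,i)$ gives
$$\frac1l\dot S_{N,l}=\frac1N\sum_{i=1}^Ny_i^{l-1}\dot y_i
=c_NS_{N,l-1}-S_{N,l}+\frac1{N^2}\sum_{i\ne j}K_N(y_i,y_j)\sum_{h=0}^{l-2}y_i^hy_j^{l-2-h}$$
for $l\ge1$ and $t>0$, where empty sums are $0$. Adding and subtracting the terms with $i=j$, we obtain
\begin{equation}\label{moment-ODE}
\dot S_{N,l}=F_l(\theta_N,S_N)-\frac1ND_l(\theta_N,S_N).
\end{equation}
Here, for $\theta=(c,v,w,\varepsilon)$ and $m=(m_l)_{l\ge1}$ with $m_0:=1$,
\begin{align*}
F_l(\theta,m)&:=l\Bigl(cm_{l-1}-m_l+\sum_{h=0}^{l-2}\bigl(v\,m_hm_{l-2-h}+2w\,m_hm_{l-1-h}-\varepsilon\,m_{h+1}m_{l-1-h}\bigr)\Bigr),\\
D_l(\theta,m)&:=l(l-1)(vm_{l-2}+2wm_{l-1}-\varepsilon m_l),\qquad D_1:=0.
\end{align*}
These are the moment equations of Section 2 of \cite{AVW}. Since $F_l$ and $D_l$ are polynomials in $\theta$ and $m_1,\ldots,m_l$, the first $L$ equations form a closed system for each $L$. The next lemma is therefore just the continuous dependence of solutions of ODEs on their data.

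\begin{lemma}\label{lem-stability}
Let $\theta_N\to\theta\in\mathbb R^4$. Let $m(t)=(m_l(t))_{l\ge1}$ solve $\dot m_l=F_l(\theta,m)$ on $[0,\infty[$, and assume that $S_{N,l}(0)\to m_l(0)$ for all $l$. Then $S_{N,l}\to m_l$ locally uniformly on $[0,\infty[$ for all $l$.
\end{lemma}

\begin{proof}
Fix $L\in\mathbb N$ and $T>0$, and keep only the first $L$ components of all vectors. Let $N$ be so large that $|S_N(0)-m(0)|<1$, and put
$$\tau_N:=T\wedge\inf\{t\ge0:\ |S_N(t)-m(t)|\ge1\}.$$
On $[0,\tau_N]$, both $S_N$ and $m$ stay in a ball which does not depend on $N$. On this ball, $F(\theta,\cdot)$ has a Lipschitz constant $\Lambda$, and $F(\theta_N,\cdot)-D(\theta_N,\cdot)/N$ tends uniformly to $F(\theta,\cdot)$. As $S_N$ is continuous at $0$, we may integrate \eqref{moment-ODE} from $0$ and get
\begin{equation}\label{gronwall}
|S_N(t)-m(t)|\le\eta_N+\Lambda\int_0^t|S_N(s)-m(s)|\,ds\qquad(t\le\tau_N)
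\end{equation}
with constants $\eta_N\to0$. By Gronwall's inequality, $|S_N-m|\le\eta_Ne^{\Lambda T}$ on $[0,\tau_N]$. For large $N$ this bound is less than $1$, which forces $\tau_N=T$.
\end{proof}

\section{Wigner- and Marchenko-Pastur-type limits in the deterministic case}

Let $NC(l)$ be the set of non-crossing partitions of $\{1,\ldots,l\}$. The free cumulants $k_r=k_r(\mu)$ of a probability measure with finite moments $m_l$ of all orders are defined recursively by
\begin{equation}\label{moment-cumulant}
m_l=\sum_{\pi\in NC(l)}\ \prod_{V\in\pi}k_{|V|}\qquad(l\ge1).
\end{equation}
We use the following standard facts. If $\mu$ and $\nu$ have finite moments of all orders, then so does $\mu\boxplus\nu$, and
\begin{equation}\label{facts}
k_r(\mu\boxplus\nu)=k_r(\mu)+k_r(\nu),\qquad k_r(s\mu)=s^rk_r(\mu),\qquad k_r(\mu_{sc,\tau})=\frac{\tau^2}4\,\delta_{r,2}.
\end{equation}
See Lectures 11 and 12 of \cite{NS}; for unbounded supports see \cite{BV} and Theorem 1.3 of \cite{BG}.

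\begin{lemma}\label{lem-cumulants}
Let $k_r$ ($r\ge1$) be differentiable functions of $t$, let $m_l$ be given by \eqref{moment-cumulant} and $m_0:=1$, and put
$$Q_{l,r}:=\sum_{\substack{j_1,\ldots,j_r\ge0\\ j_1+\ldots+j_r=l-r}}m_{j_1}\cdots m_{j_r}.$$
Then, for all $l\ge1$,
\begin{equation}\label{key}
m_l=\sum_{r=1}^lk_r\,Q_{l,r}\qquad\text{and}\qquad \frac{\dot m_l}{l}=\sum_{r=1}^l\frac{\dot k_r}{r}\,Q_{l,r}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $r$ and consider the pairs $(\pi,V)$ with $\pi\in NC(l)$, $V\in\pi$, and $|V|=r$. Give such a pair the weight $\prod_{W\in\pi\setminus\{V\}}k_{|W|}$. A block $V$ containing $1$ is determined by the lengths $j_1,\ldots,j_r$ of the gaps following its elements, and the rest of $\pi$ consists of an arbitrary non-crossing partition of each gap. So the pairs with $1\in V$ have total weight $Q_{l,r}$. This proves the first formula.

Cyclic rotations preserve $NC(l)$ and the weights. Hence the pairs with $i\in V$ have total weight $Q_{l,r}$ for every $i=1,\ldots,l$. Summation over $i$ counts each pair $r$ times, so all pairs together have weight $\frac lrQ_{l,r}$. By the product rule, this is the coefficient of $\dot k_r$ in the derivative of \eqref{moment-cumulant}.
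\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wigner}]
(1) Put $v:=4(1+C)^{-3}$. With the given $a_N,b_N$, the parameters \eqref{theta} satisfy
$$c_N=0,\qquad v_N=\frac{4q_N^3}{(p_N+q_N)^3}\to v,\qquad |w_N|\le\sqrt{N/p_N}\to0,\qquad \varepsilon_N\to0.$$
By \eqref{facts}, the measure $\mu_t=(e^{-t}\mu)\boxplus(\sqrt{1-e^{-2t}}\,\mu_{sc,2\sqrt v})$ has the free cumulants
$$k_r(t)=e^{-rt}k_r(\mu)+v(1-e^{-2t})\delta_{r,2},\qquad\text{so that}\qquad \dot k_r/r=-k_r+v\,\delta_{r,2}.$$
Inserting this into \eqref{key}, we see that its moments $m_l(t):=m_l(\mu_t)$ satisfy
\begin{equation}\label{limit-ODE}
\dot m_l=l(-m_l+vQ_{l,2})=l\Bigl(-m_l+v\sum_{h=0}^{l-2}m_hm_{l-2-h}\Bigr)=F_l((0,v,0,0),m).
\end{equation}
As $\mu_0=\mu$, Lemma \ref{lem-stability} yields (1).

(2) As in \cite{AVW}, we show by induction that $|m_l(t)|\le(Rl)^l$ for all $t\ge0$, where we take $R:=\sqrt{\gamma^2+v}$. For $l=1$ this follows from $m_1(t)=e^{-t}m_1(\mu)$. For $l\ge2$, variation of constants in \eqref{limit-ODE} gives
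$$|m_l(t)|\le(\gamma l)^l+v(l-1)(Rl)^{l-2}\int_0^tle^{-l(t-s)}ds\le(\gamma^2+v)R^{l-2}l^l=(Rl)^l.$$
Thus $\sum_lm_{2l}(t)^{-1/(2l)}=\infty$, and $\mu_t$ is determined by its moments by Carleman's criterion \cite{Ak}. Convergence of all moments to those of such a measure implies weak convergence; see Theorem 30.2 of \cite{Bi}.
\end{proof}

We next deduce Theorem 3.8 of \cite{AVW} from the same two lemmas. For $\lambda,s\ge0$, let $\mu_{MP,\lambda,s}$ be the Marchenko-Pastur law with the free cumulants $\lambda s^r$ ($r\ge1$). We write $\rho^2$ for the image of a measure $\rho$ under $x\mapsto x^2$. For a probability measure $\mu$ on $[0,\infty[$, let $(\sqrt\mu)_{\rm even}$ be the even probability measure $\rho$ with $\rho^2=\mu$.

\begin{theorem}\label{thm-MP}
Let $p_N,q_N>N-1$ with $p_N/N\to\hat p\in[1,\infty[$ and $q_N/N\to\infty$, and let $a_N:=q_N/N$, $b_N:=-1$. Let $\mu$ be a probability measure on $[0,\infty[$ with finite moments of all orders such that $m_l(\mu_{N,0})\to m_l(\mu)$ for all $l$. Then all moments of $\mu_{N,t}$ converge, locally uniformly in $t\ge0$, to those of
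$$\mu_t:=\Bigl(\mu_{sc,2\sqrt{\sigma(t)}}\boxplus\bigl(\sqrt{e^{-t}\mu}\bigr)_{\rm even}\Bigr)^2\boxplus\mu_{MP,\hat p-1,\sigma(t)},\qquad \sigma(t):=2(1-e^{-t}).$$
\end{theorem}

\begin{proof}
Here $\theta_N\to(2\hat p,0,1,0)$ and $\mu_0=\mu$. By Lemma \ref{lem-stability}, it suffices to check that the moments of $\mu_t$ solve $\dot m_l=F_l((2\hat p,0,1,0),m)$.

We first express this system through cumulants. In the setting of Lemma \ref{lem-cumulants} we have $Q_{l,1}=m_{l-1}$. Separating the factor $m_{j_1}$ in $Q_{l,r}$ and using the first formula in \eqref{key}, we also get
$$\sum_{r=2}^lk_{r-1}Q_{l,r}=\sum_{h=0}^{l-2}m_hm_{l-1-h}.$$
Hence, for any constant $k_0$,
$$\dot m_l-F_l((2k_0,0,1,0),m)=l\sum_{r=1}^l\Bigl(\frac{\dot k_r}r+k_r-2k_{r-1}\Bigr)Q_{l,r}.$$
Since $Q_{l,l}=1$, the left-hand side vanishes for all $l$ if and only if
\begin{equation}\label{linear}
\dot k_r/r=-k_r+2k_{r-1}\qquad(r\ge1).
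\end{equation}

Now let $\rho_t:=\mu_{sc,2\sqrt{\sigma(t)}}\boxplus(\sqrt{e^{-t}\mu})_{\rm even}$. Its odd cumulants, and thus its odd moments, vanish. The derivation of \eqref{limit-ODE}, with $v=2$ and initial law $(\sqrt\mu)_{\rm even}$, applies to $t\mapsto\rho_{2t}$. So the moments $n_l:=m_{2l}(\rho_t)$ of $\rho_t^2$ satisfy
$$\dot n_l=l\Bigl(-n_l+2\sum_{h=0}^{l-1}n_hn_{l-1-h}\Bigr)=F_l((2,0,1,0),n).$$
Therefore the cumulants of $\rho_t^2$ solve \eqref{linear} with $k_0=1$. As $\dot\sigma=2-\sigma$, the cumulants $(\hat p-1)\sigma^r$ solve \eqref{linear} with $k_0=\hat p-1$. By linearity, the cumulants of $\mu_t$ solve \eqref{linear} with $k_0=\hat p$, as required.
\end{proof}

\section{Almost sure limits for Jacobi processes}

Fix $\kappa\in]0,\infty[$. For each $N$, let $X^N$ be a continuous $A_N$-valued solution of \eqref{SDE} with parameters $p_N,q_N$ and a deterministic starting point. The processes are defined on one probability space and may depend on each other in any way. The following result contains Theorems 4.1 and 4.3 of \cite{AVW}. Its proof needs no a priori bounds for expected moments, because the quadratic variations of the first $L$ moments can be controlled by the $L$-th moment alone.

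\begin{theorem}\label{thm-SDE}
If $x^N$ is replaced by $X^N$ in \eqref{empirical}, then the conclusions of Theorems \ref{thm-wigner} and \ref{thm-MP} hold almost surely.
\end{theorem}

\begin{proof}
It is enough to prove the almost sure version of Lemma \ref{lem-stability}. The rescaled particles $Y_i$ have the drift \eqref{ODE-y} and the squared diffusion coefficient $2K_N(Y_i,Y_i)/(\kappa N)$. By It\^o's formula and the computation leading to \eqref{moment-ODE},
$$dS_{N,l}=\Bigl(F_l(\theta_N,S_N)+\frac{\kappa^{-1}-1}{N}D_l(\theta_N,S_N)\Bigr)dt+dM_{N,l},$$
where $M_{N,l}$ is a continuous martingale starting in $0$ with
$$\frac{d}{dt}\langle M_{N,l}\rangle_t=\frac{2l^2}{\kappa N^3}\sum_{i=1}^NY_i^{2l-2}K_N(Y_i,Y_i).$$
Fix $T\in\mathbb N$ and an even $L$, and define the stopping time $\tau_N$ as in Lemma \ref{lem-stability}. For $l\le L$, the polynomial $y^{2l-2}K_N(y,y)$ has degree at most $2L$, and its coefficients are bounded in $N$. It is thus bounded by a fixed multiple of $(1+y^L)^2$. Moreover,
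$$\sum_{i=1}^N(1+Y_i^L)^2\le\Bigl(\sum_{i=1}^N(1+Y_i^L)\Bigr)^2=N^2(1+S_{N,L})^2,$$
and $S_{N,L}$ is bounded on $[0,\tau_N]$ by a deterministic constant independent of $N$. Hence $\langle M_{N,l}\rangle_{\tau_N}\le A/N$ for $l\le L$ with some constant $A>0$.

A continuous martingale $M$ with $M_0=0$ and $\langle M\rangle_\infty\le s$ satisfies $P(\sup|M|\ge u)\le2e^{-u^2/(2s)}$ for $u>0$; see Exercise IV.3.16 of \cite{RY}. Therefore
$$P\Bigl(\sup_{t\le\tau_N}|M_{N,l}(t)|\ge N^{-1/4}\Bigr)\le2e^{-\sqrt N/(2A)}.$$
By the Borel-Cantelli lemma, $\sup_{t\le\tau_N}|M_N(t)|\to0$ almost surely. Thus \eqref{gronwall} holds with random $\eta_N$ which tend to $0$ almost surely, and we conclude as before. As there are only countably many pairs $(L,T)$, one null set serves for all moments and all times.
\end{proof}

\section{Appendix: The frozen system with arbitrary starting points}

The following proof is a condensed form of the potential and discriminant argument in Section 6 of \cite{AVW}, combined with the inverse heat equation of Voit \cite{V}.

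\begin{proof}[Proof of Theorem \ref{thm-ode}]
Put $\alpha:=q-N>-1$ and $\beta:=p-N>-1$. Then \eqref{ODE} reads
\begin{equation}\label{gradient}
\dot x_i=\beta-\alpha-(\alpha+\beta+2)x_i+2\sum_{j:\,j\ne i}\frac{1-x_i^2}{x_i-x_j}=(1-x_i^2)\,\partial_i\Phi(x)
\end{equation}
with
$$\Phi(x):=\sum_{i=1}^N\bigl((\alpha+1)\ln(1-x_i)+(\beta+1)\ln(1+x_i)\bigr)+2\sum_{i<j}\ln(x_j-x_i).$$
The function $\Phi$ is nondecreasing along solutions and tends to $-\infty$ at $\partial A_N$. So a solution starting in the interior exists for all $t\ge0$ and stays in the interior.

Let $J:=(1-\xi^2)\partial_\xi^2+(\beta-\alpha-(\alpha+\beta+2)\xi)\partial_\xi$. The monic Jacobi polynomials $P_n$ with parameters $(\alpha,\beta)$ have simple zeros in $]-1,1[$ and satisfy $JP_n=-\lambda_nP_n$ with the strictly increasing numbers $\lambda_n:=n(n+\alpha+\beta+1)$; see Theorems 3.3.1 and 4.2.1 of \cite{S}. For any solution $x$, put $H(t,\xi):=\prod_i(\xi-x_i(t))$. At $\xi=x_i(t)$ with $t>0$ we have
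$$H_t=-\dot x_iH_\xi,\qquad H_{\xi\xi}=2H_\xi\sum_{j:\,j\ne i}\frac1{x_i-x_j}.$$
By \eqref{gradient}, the polynomial $H_t+JH+\lambda_NH$ thus has $N$ distinct zeros. Its degree is less than $N$, so it vanishes. Writing $H(0,\cdot)=\sum_nd_nP_n$, we obtain
\begin{equation}\label{heat}
H(t,\cdot)=P_N+\sum_{n=0}^{N-1}d_ne^{-(\lambda_N-\lambda_n)t}P_n.
\end{equation}
This proves the uniqueness, the limit for $t\to\infty$, and the assertion on stationary solutions.

Finally, for $x_0\in\partial A_N$, define $H$ by \eqref{heat}. Approximating $x_0$ by interior points, we see that all zeros of $H(t,\cdot)$ lie in $[-1,1]$. The ordered zeros form a continuous path $x(t)\in A_N$ with $x(0)=x_0$. The product of $H(t,1)H(t,-1)$ and the discriminant of $H(t,\cdot)$ is real analytic in $t$ and has a nonzero limit for $t\to\infty$. Hence it is nonzero at arbitrarily small times $s>0$, and for these $x(s)$ is an interior point. The solution starting in $x(s)$ at time $s$ stays in the interior, and it coincides with $x$ on $[s,\infty[$ by \eqref{heat}. Letting $s\to0$ completes the proof.
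\end{proof}

\end{document}
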